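# The Optimal Cancellation Rate of Correlated-Pair Monte Carlo for Continuum Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far correlated pairs of signed random walkers can reduce the sign problem in continuous space. The analysis allows arbitrary guiding functions, correlations, branching and re-pairing, in continuous imaginary time. For $N$ free fermions in three dimensions, the best possible cancellation rate is of order $N^{2/3}$: we construct an exact scheme that attains this rate and prove that none does better. For fluids with bounded short-range potentials the rate is at most of order $N^{11/12}$. Stability requires a rate equal to the fermion-boson energy difference. When that difference is of order $N$, as it is for free fermions, no pair method is stable at large $N$.

---

Diffusion Monte Carlo (DMC) finds the ground state of a Bose system by a branching random walk in imaginary time $\tau$. For fermions the walkers must carry signs. Their total weight then follows the symmetric ground state, of energy $E_S$, while the signal follows the antisymmetric one, of energy $E_A$. The ratio of the two decays as $\exp[-(E_A-E_S)\tau]$ unless opposite walkers cancel.

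Kalos and Pederiva [1] proposed to obtain the necessary cancellation from correlated pairs of walkers alone. They reported stable runs for up to 27 free fermions and for 14 helium atoms, and left the proof of stability open. This paper settles the question for large systems, and the answer is negative. We obtain the exact order of the cancellation that pairs can achieve in the free gas, a scheme that achieves it, and a bound for interacting fluids.

Consider $N$ fermions at fixed density $\rho$ in a periodic cube of side $L$, with $\hbar$ and the mass equal to one. A configuration $R=(r_1,\dots,r_N)$ has coordinates $R_a$, $1\le a\le3N$, and smallest interparticle distance $s(R)$. The Hamiltonian is $H=K+V$, where $K=-\frac12\nabla^2$ and $V$ is symmetric and Lipschitz. We omit spin. Including it only restricts the allowed permutations, which does not affect the proof of Theorem 1.

A *walker* is a position $R$ with a real weight $w$. A *pair scheme* is an adapted process whose state is a finite ensemble of groups, each containing one or two walkers. It obeys four rules.

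(1) Between events, positions and weights are continuous semimartingales and weights keep their signs. For each walker and each $C^2$ function $f$,
$$w f(R)+\int_0^\tau w\,(Hf)(R)\,d\tau'\quad\text{is a local martingale.}\tag{1}$$
The correlation between the members of a pair is arbitrary.

(2) A walker $(w,R)$ may be replaced by $(\operatorname{sgn}(\pi)\,w,\ \pi R)$ for any permutation $\pi$.

(3) A lone walker may split into a pair at the same position, dividing its weight into two parts of the same sign. The members of a pair that are at the same position may merge, adding their signed weights.

(4) A group may be replaced by any number of copies, in which the weights are multiplied by nonnegative random factors. For each walker, the sum of its factors has conditional mean one. Walkers of weight zero are removed.

Events of types (2)–(4) occur at stopping times, finitely often in a bounded interval. We assume that the supremum of $\sum|w|$ over a bounded interval has finite mean. Initially the walkers are lone, and their mean absolute weight has a density bounded above and below by positive constants.

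Every such scheme is exact. For a smooth antisymmetric $\psi_T$, events preserve the mean of the denominator $\mathcal D=\sum w\,\psi_T(R)$ of the energy estimator. By Eq. (1), that mean evolves under $e^{-\tau H}$. Hence
$$|\mathbb E\,\mathcal D(\tau)|\le C_Ne^{-E_A\tau}.\tag{2}$$
Let $\mathcal W(\tau)=\mathbb E\sum|w|$. A scheme is *stable* if the average sign $\mathbb E\mathcal D/\mathcal W$ does not tend to zero. Without cancellation $\mathcal W$ decays at rate $E_S$, and we call any additional decay rate the *cancellation rate*. Stability requires it to reach $E_A-E_S$.

The dynamics of Ref. [1], taken in continuous time so that it is exact, is a pair scheme:

(a) A walker with drift $\nabla\ln\psi_G^\pm$ and weight $\pm\exp(-\int H\psi_G^\pm/\psi_G^\pm\,d\tau)/\psi_G^\pm$ satisfies Eq. (1), by Itô's formula.

(b) Reflected Gaussians are one choice of correlation.

(c) The cancellation rule is a merger followed by rule (4).

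(d) An isolated walker is re-paired by splitting it, transposing two particles in one half, and applying rule (4).

Cancellation of continuum walkers goes back to Arnow et al. [2], and correlated pairs to Liu, Zhang and Kalos [3]. The closest work to ours is that of Assaraf, Caffarel and Khelif [4]. They showed that the method of Ref. [1] is exact, related its stability to a reduced Bose-Fermi gap, and concluded that it is in general unstable. They illustrated this on a small discrete model, and showed how population control can hide the instability. To our knowledge, it has remained open how large the reduction can be in the many-body continuum, and whether better guiding functions or couplings could close the gap. Worst-case hardness [5] does not decide this, least of all for free fermions.

For the interacting fluid we take $V=\sum_{i<j}v(r_i-r_j)$ and assume
$$|v(r)|+|\nabla v(r)|\le\frac{C}{(1+|r|)^4},\qquad V\ge \frac YC-CN,\qquad Y=\sum_{i\ne j}\frac1{(1+|r_i-r_j|)^4},\tag{3}$$
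with periodic distances and $C$ independent of $N$. The second condition is superstability [6]. Steep bounded cores and van der Waals tails are allowed.

Constants $c,C>0$, including those implicit in $\lesssim$, depend only on $\rho$ and the constant in Eq. (3). Constants $c_N,C_N$ may also depend on $N$, $\psi_T$ and the initial ensemble, but never on $\tau$.

**Theorem 1.** *For large $N$, every pair scheme satisfies, for all $\tau\ge0$,*
$$\mathcal W(\tau)\ge c_Ne^{-(E_S+\Gamma)\tau},\qquad \frac{|\mathbb E\,\mathcal D(\tau)|}{\mathcal W(\tau)}\le C_Ne^{-(E_A-E_S-\Gamma)\tau}.\tag{4}$$
*Here $\Gamma=CN^{2/3}$ for free fermions, and $\Gamma=CN^{11/12}$ under Eq. (3).*

**Theorem 2.** *For free fermions, where $E_S=0$, and large $N$, there is a pair scheme with $\mathcal W(\tau)\le C_Ne^{-cN^{2/3}\tau}$.*

Theorem 1 rests on a bound that holds for every $N$ and every symmetric Lipschitz $V$. Fix $0<\varepsilon\le1$ and $0<\ell<L/8$ such that $\Omega=\{Z:s(Z)>8\ell\}$ is nonempty. Define
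$$B(Z)=\{R:|R_a-Z_a|<\pi\ell/2\text{ for all }a\},\qquad G(Z)=\operatorname*{ess\,sup}_{B(Z)}\sum_a|\partial_aV|.$$

**Proposition.** *There are absolute constants $C_0,C_1$ with the following property. Let $E_*$ be the lowest Dirichlet eigenvalue of $(1+\varepsilon)K+V+C_0\ell G$ in $\Omega$. Then every pair scheme satisfies*
$$\mathcal W(\tau)\ge c_N\exp\Big[-\Big(E_*+\frac{C_1}{\varepsilon\ell^2}\Big)\tau\Big].\tag{5}$$

*Proof.* We construct a functional $\Phi$ of the ensemble that is bounded by its total weight. No event lowers its mean, and motion lowers it only slowly. All implicit constants in this proof are absolute.

Let $\phi\ge0$ be an eigenfunction for $E_*$, extended by zero outside $\Omega$. It is bounded because the potential is bounded. Put $\psi=\phi^{1+\varepsilon}$ and $U=V+C_0\ell G$. Then
$$\tfrac12\nabla^2\psi=(U-E_*)\psi+\frac{\varepsilon}{2(1+\varepsilon)}\,\frac{|\nabla\psi|^2}{\psi},\tag{6}$$
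where the last term is zero if $\psi=0$. This holds in the sense of distributions on the whole periodic space. To see it, test the equation for $\phi$ against $[(\phi+\eta)^\varepsilon-\eta^\varepsilon]$ times a smooth function, and let $\eta\to0$.

Let $m\ge4$ be an integer, to be chosen later. For $R\in B(Z)$ set
$$t_a=\frac{R_a-Z_a}{\ell},\qquad \sinh u_a=\tan t_a,\qquad k=\prod_a\cos^{2m}t_a.$$
In $B(Z)$ each particle is within $3\ell$ of its site in $Z$. For $Z\in\Omega$, therefore, at most one permuted image of a walker lies in $B(Z)$. We represent the walker by that image, with the sign given by rule (2).

For a group $(w,R),(w',R')$ put $\alpha^2=|w|k$ and $\beta^2=|w'|k'$. Either quantity is zero if its walker is absent or has no image in $B(Z)$. If both walkers are in $B(Z)$ with opposite signs, put
$$\delta=\sqrt m\,(u-u'),\qquad \omega=e^{-|\delta|^2/8}.$$
Otherwise put $\omega=0$. Define
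$$d_Z=\alpha^2+\beta^2-2\alpha\beta\omega=(\alpha-\beta)^2+2\alpha\beta(1-\omega),\qquad \Phi=\sum_{\rm groups}\int\psi(Z)\,d_Z\,dZ.\tag{7}$$
This form is borrowed from the Hellinger–Kantorovich distance [7]. Written as a sum over images, $d_Z$ is $C^2$ in $Z$, $R$ and $R'$, since $m\ge4$. Clearly $0\le\Phi\le C_N\sum|w|$, and $\mathbb E\Phi(0)>0$.

Consider first the events. Relabeling does not change $d_Z$. Neither does splitting, nor a merger of like signs. A merger of opposite signs replaces $(\alpha-\beta)^2$ by the larger quantity $|\alpha^2-\beta^2|$. Finally, $d_Z$ is convex and homogeneous of degree one in $(|w|,|w'|)$, so rule (4) cannot lower its mean. The same convexity covers branching at a Poisson rate that is compensated in the weights.

We turn to the motion. Take opposite signs, let $\gamma$ be the standard Gaussian density on $\mathbb R^{3N}$, and put
$$P=\alpha^2\gamma(\xi-\sqrt m\,u),\qquad Q=\beta^2\gamma(\xi-\sqrt m\,u'),\qquad F=(\sqrt P-\sqrt Q)^2.$$
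Then $d_Z=\int F\,d\xi$. Since $P$ depends on $R$ only through $R-Z$, Eq. (1) gives it the drift $\frac12\nabla_Z^2P-V(R)P$. The same holds for $Q$, with $R'$ in place of $R$.

The function $F$ is convex in $(P,Q)$. Its second-order Itô term is therefore nonnegative, *whatever the correlation between the walkers*. No term arises at the edge of the box, because $\sqrt P$ and $\sqrt Q$ are $C^2$ in the positions. On the other hand, the chain rule gives
$$\tfrac12\nabla_Z^2F=\tfrac12F_P\nabla_Z^2P+\tfrac12F_Q\nabla_Z^2Q+\tfrac14\sqrt{PQ}\,\big|\nabla_Z\ln(P/Q)\big|^2.$$
Let $I_Z$ be the integral over $\xi$ of the last term. Combining these facts, the drift of $d_Z$ is at least
$$\tfrac12\nabla_Z^2d_Z-I_Z-\tfrac12[V(R)+V(R')]\,d_Z-\tfrac12[V(R)-V(R')](\alpha^2-\beta^2).\tag{8}$$

To bound the potential terms, note that $|V(R)-V(Z)|\le2\ell G$, and likewise for $R'$. Since $|t_a-t_a'|\le|u_a-u_a'|$, we also have
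$$|V(R)-V(R')|\le\ell G\min(\pi,|\delta|)\lesssim\ell G\sqrt{1-\omega}.$$
Moreover $|\alpha^2-\beta^2|\le(\alpha-\beta)^2+2|\alpha-\beta|\sqrt{\alpha\beta}$. By Eq. (7), the last term of Eq. (8) has modulus $\lesssim\ell G\,d_Z$. A suitable absolute $C_0$ thus gives
$$\text{drift of }d_Z\ \ge\ \tfrac12\nabla_Z^2d_Z-I_Z-U(Z)\,d_Z.\tag{9}$$
When $\omega=0$, Eq. (9) holds with $I_Z=0$, directly from Eq. (1).

It remains to control $I_Z$ with no factor of the dimension $3N$. Using $\partial\ln k/\partial t_a=-2m\sinh u_a$ and $du_a/dt_a=\cosh u_a$, the Gaussian integral is
$$I_Z=\frac{\alpha\beta\omega}{4\ell^2}\sum_a\Big\{\Big[2m(\sinh u_a-\sinh u_a')+\tfrac{\sqrt m}2(\cosh u_a+\cosh u_a')\delta_a\Big]^2+m(\cosh u_a-\cosh u_a')^2\Big\}.$$
Put $W_a=\alpha\beta\omega\,\delta_a^2$ and $b_a=\sinh u_a+\sinh u_a'$. The mean value theorem gives
$$I_Z\lesssim\frac m{\ell^2}\sum_aW_a(\cosh^2u_a+\cosh^2u_a').\tag{10}$$
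We use two elementary inequalities:
$$\cosh^2u_a+\cosh^2u_a'\le b_a^2+3e^{|\delta_a|},\tag{11}$$
$$\sum_aW_ae^{|\delta_a|}\le\alpha\beta\,|\delta|^2e^{|\delta|-|\delta|^2/8}\lesssim\alpha\beta(1-\omega)\le d_Z.\tag{12}$$
For Eq. (11), the left side equals $2+b_a^2-2\sinh u_a\sinh u_a'$. The last term is positive only if $u_a$ and $u_a'$ have opposite signs, and it is then at most $e^{|u_a-u_a'|}$.

The terms $W_ab_a^2$ are large near the edge of the box, and we treat them by an inequality of Hardy type. Let $\partial=-\ell\,\partial/\partial Z_a$, which increases $t_a$ and $t_a'$ together. With $x=u_a-u_a'$,
$$\partial\ln(\alpha\beta)=-mb_a,\qquad \partial b_a=\cosh^2u_a+\cosh^2u_a',\qquad \partial\delta_a=\theta\delta_a,\qquad \theta=b_a\frac{\tanh(x/2)}x.$$
Since $0\le\theta b_a\le b_a^2/2$, Eq. (11) yields
$$\partial(W_ab_a)=W_a\big[-mb_a^2-\tfrac14\theta b_a\delta_a^2+2\theta b_a+\partial b_a\big]\le W_a\big[-(m-2)b_a^2+3e^{|\delta_a|}\big].$$
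Multiply by $\psi$ and integrate by parts. There is no boundary term, because $W_ab_a$ vanishes at the edges of the boxes. Using $|b_a\partial\psi|\le\frac m4b_a^2\psi+(\partial\psi)^2/(m\psi)$ and $m\ge4$, we obtain
$$\frac m4\int\psi W_ab_a^2\le\frac{\ell^2}m\int W_a\frac{|\nabla\psi|^2}\psi+3\int\psi W_ae^{|\delta_a|}.$$
Sum over $a$ and apply Eqs. (10)–(12). For an absolute constant $C_2$,
$$\int\psi I_Z\le C_2\Big[\frac m{\ell^2}\int\psi\,d_Z+\frac1m\int d_Z\frac{|\nabla\psi|^2}\psi\Big].\tag{13}$$

Now integrate Eq. (9) against $\psi$, and move the Laplacian onto $\psi$ by Eq. (6). The terms containing $U$ cancel. The gradient term of Eq. (6) has coefficient at least $\varepsilon/4$. It absorbs the last term of Eq. (13) if we take $m=4+\lceil4C_2/\varepsilon\rceil$.

The drift of $\Phi$ is therefore at least $-\lambda\Phi$, with $\lambda=E_*+C_2m/\ell^2$. Together with the treatment of events, this makes $e^{\lambda\tau}\Phi$ a local submartingale. It is a true submartingale, since $\Phi\le C_N\sum|w|$. Taking expectations proves Eq. (5). ∎

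Only walkers with $s(R)>2\ell$ contribute to $\Phi$. On that set, any continuous guiding function that is positive away from coincident particles is bounded below. The conclusion therefore also holds when the denominator is normalized by the number of guided walkers in place of their weight.

We apply the Proposition first to free fermions, the initial test of Ref. [1].

*Proof of Theorem 1 for $V=0$.* Take $\varepsilon=1$ and $\ell=cN^{-1/3}$. Under the uniform distribution, the probability that $s<9\ell$ is $\lesssim N\ell^3$, which is below $1/2$ for small $c$. The trial function
$$J=\min\{1,(s-8\ell)_+/\ell\}\tag{14}$$
vanishes outside $\Omega$ and has $|\nabla J|\le\sqrt2/\ell$. Hence $E_*\lesssim\ell^{-2}$, and Eqs. (2) and (5) give Eq. (4) with $\Gamma=CN^{2/3}$. ∎

For large $N$, $E_A/N$ tends to $\frac3{10}(6\pi^2\rho)^{2/3}$. Pairs thus remove at most a fraction of order $N^{-1/3}$ of the exponent in the sign problem. That fraction can be attained by re-pairing often, always through the closest two particles.

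*Proof of Theorem 2.* Put $\ell=N^{-1/3}$ and $\tau_0=\ell^2$. At each multiple of $\tau_0$, every group is a lone walker $(w,R)$. Proceed as follows.

(a) If $s(R)>\ell$, let the walker diffuse for time $\tau_0$.

(b) Otherwise let $\pi$ transpose the closest two particles, with ties broken at random, and form the pair $(w/2,R)$, $(-w/2,\pi R)$. Move its members by mirror coupling [8], and cancel them if they meet.

(c) If they have not met after time $\tau_0$, keep one of them at random and double its weight.

This is a pair scheme. In (b), the mirror is at distance at most $\ell/\sqrt2$ from $R$. By the reflection principle, cancellation has probability greater than $1/3$.

Let $\mathcal Q$ be the transition operator of the surviving walker, $\chi$ the indicator of $\{s\le\ell\}$, and $M=1-\chi/3$. Then $\mathcal Q1\le M$. Each member of the pair is a Brownian motion, so $\mathcal Qf\le e^{-\tau_0K}f$ for symmetric $f\ge0$. The Cauchy–Schwarz inequality gives
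$$(\mathcal Qf)^2\le Me^{-\tau_0K}(f^2).$$
By induction, $(\mathcal Q^n1)^2\le(Me^{-\tau_0K})^n1$. Consequently
$$\mathcal W(n\tau_0)\le C_N\big\|M^{1/2}e^{-\tau_0K}M^{1/2}\big\|^{(n-1)/2}.\tag{15}$$
The total weight does not increase between these times. It suffices to bound the norm in Eq. (15) by $1-c$.

Suppose that a unit vector $f$ has $\langle g,e^{-\tau_0K}g\rangle\ge1-\eta$, where $g=M^{1/2}f$. Then
$$\|g\|^2\ge1-\eta,\qquad\|\chi g\|^2\le3\eta,\qquad\langle g,(1-e^{-\tau_0K})g\rangle\le\eta.$$
Let $g_1$ be the spectral component of $g$ with $K\le1/\tau_0$. Since $1-e^{-x}\ge\frac12\min(x,1)$,
$$\langle g_1,Kg_1\rangle\le2\eta/\ell^2,\qquad\|g-g_1\|^2\le2\eta,\qquad\|\chi g_1\|^2\le10\eta.$$
Multiply $g_1$ by a linear ramp in $s$ that rises from $0$ at $s=\ell/2$ to $1$ at $s=\ell$. The result $g_2$ vanishes for $s\le\ell/2$ and satisfies
$$\|g_2\|^2\ge1-13\eta,\qquad\langle g_2,Kg_2\rangle\lesssim\eta/\ell^2.\tag{16}$$

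A hard core of this size costs kinetic energy of order $N\ell$, as in Dyson's bound for the Bose gas [9]. To prove this, divide the box into at most $N/2$ equal cubes with side of order one. In every configuration, at least $N/2$ particles share their cube with another particle.

Fix all particles but one, and consider a cube that contains one of the fixed particles. As a function of the remaining particle in that cube, $g_2$ vanishes on a set of volume $\gtrsim\ell^3$. If $\bar g$ is its mean over the cube, the Sobolev–Poincaré inequality gives
$$|\bar g|\,\ell^{1/2}\lesssim\|g_2-\bar g\|_6\lesssim\|\nabla g_2\|_2.$$
Thus $\|\nabla g_2\|_2^2\gtrsim\ell\|g_2\|_2^2$ on that cube. Integrating over the fixed particles and summing over particles and cubes,
$$\langle g_2,Kg_2\rangle\gtrsim N\ell\,\|g_2\|^2=\ell^{-2}\|g_2\|^2.$$
Comparison with Eq. (16) forces $\eta\ge c$. Since $1/\tau_0=N^{2/3}$, Eq. (15) proves the theorem. ∎

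For the interacting fluid, we must show that excluding close encounters raises the boson energy only slightly.

*Proof of Theorem 1 under Eq. (3).* A constant trial function gives $E_S\le CN$. For $\ell\le1$, Eq. (3) then implies
$$G\lesssim Y,\qquad K+Y\lesssim(H-E_S)+N,\tag{17}$$
the second as an inequality between quadratic forms.

Let $\phi_S$ be the normalized boson ground state. For $0<\sigma\le1$, define $f\ge0$ by $f^2=e^{-\sigma K}(\phi_S^2)$. This smoothing does not raise the kinetic energy, because $\int|\nabla\sqrt p\,|^2$ is convex in the density $p$. By Eq. (3), it changes the potential energy by $\lesssim\sqrt\sigma\,\langle\phi_S,Y\phi_S\rangle$. Equation (17) therefore gives
$$\langle f,(H-E_S)f\rangle\lesssim\sqrt\sigma\,N.$$

The smoothing kernel for a relative coordinate is $\lesssim\sigma^{-3/2}(1+|r|)^{-4}$. Under the density $f^2$, the probability that $s<9\ell$ is thus
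$$\lesssim\ell^3\sigma^{-3/2}\langle\phi_S,Y\phi_S\rangle\lesssim N\ell^3\sigma^{-3/2}.$$
Take $\ell=c\sqrt\sigma\,N^{-1/3}$, so that this probability is below $1/2$.

With $J$ from Eq. (14), put $J_1=\sin(\pi J/2)$ and $J_2=\cos(\pi J/2)$. Then $J_1^2+J_2^2=1$, and the localization identity reads
$$\sum_{i=1,2}\langle J_if,(H-E_S)J_if\rangle=\langle f,(H-E_S)f\rangle+\tfrac12\int\big(|\nabla J_1|^2+|\nabla J_2|^2\big)f^2.$$
Both terms on the left are nonnegative. The function $J_1f$ vanishes outside $\Omega$ and has squared norm at least $1/2$. After normalization, its energy exceeds $E_S$ by $\lesssim\Lambda$, where $\Lambda=\sqrt\sigma N+\ell^{-2}$. Using it as a trial function for $E_*$, and applying Eq. (17), we find
$$E_*-E_S\lesssim\Lambda+(\varepsilon+\ell)(\Lambda+N).$$
Choose $\varepsilon=\sqrt\sigma=N^{-1/12}$, so that $\ell=cN^{-5/12}$. Then $E_*-E_S\lesssim N^{11/12}$ and $1/(\varepsilon\ell^2)\lesssim N^{11/12}$. Equations (2) and (5) complete the proof. ∎

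No pair scheme is therefore stable at large $N$ if $E_A-E_S$ is extensive. Extensivity is immediate for repulsive potentials with $\rho^{1/3}\int v$ small, since $E_A$ is then at least the free Fermi energy while $E_S\le\frac12\rho N\int v$. For liquid $^3$He, Ref. [1] measured a difference of about 1.4 K per atom.

These results do not supply a stable method. They show that none exists in this class for large systems, and they identify the best order of cancellation for the free gas. The bounds are asymptotic in $N$, so they do not by themselves decide the runs with 27 or fewer particles. They concern the unbiased continuous-time dynamics, without a finite time step or a biased population control. We do not claim that the exponent $11/12$ is sharp.

Within this class, no choice of guiding functions, coupling or re-pairing changes the leading term in the exponent of the sign problem. A stable signed-walker method must use something more, such as larger correlated groups or annihilation across the whole population [2,10].
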